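\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\bL}{\mathcal{L}}
\newcommand{\bM}{\mathcal{M}}
\newcommand{\bI}{\mathcal{I}}
\newcommand{\bG}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bT}{{\boldsymbol{T}}}
\newcommand{\tl}{{\tilde\lambda}}
\renewcommand{\d}{\mathrm{d}}
\newtheorem{teh}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{\sc The symmetry group of the truncated dispersionless KP hierarchy and its Gelfand--Dikii orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The additional symmetries of the system formed by the first $N\ge3$ flows of the dispersionless KP hierarchy are integrated in closed form. Together with one scaling they are shown to exhaust the non-constant differential substitutions of the system into itself, even when these may depend on all the coefficients of the Lax and Orlov functions. The orbits of Gelfand--Dikii solutions are characterized by the existence of a polynomial first integral. The vacuum is fixed by $N+2$ independent additional symmetries, and any solution not locally equivalent to it by at most $\lfloor N/2\rfloor+2$ (five if $N=4$). These bounds are attained.
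\end{abstract}

\section{Introduction}

In a dispersionless hierarchy the Lax operators are functions on a phase plane, and Hamilton--Jacobi equations take the place of the linear problem. Solutions can be constructed by hodograph transformations \cite{KG}, by $\bar\partial$ methods \cite{KMR}, or from the twistor equations of Takasaki and Takebe \cite{TT}. The twistor approach also yields the dispersionless form of the additional symmetries of Orlov and Schulman \cite{OS}. These are defined infinitesimally, and integrating them is a separate problem.

For the dispersionless KP (dKP) hierarchy truncated at the $N$-th flow, Mart\'{\i}nez Alonso and Ma\~nas \cite{MM} singled out the generators
\begin{equation}\label{gen}
F_i=\alpha\Big(\frac{\bM}{N\bL^{N-1}}\Big)\bL^i,\qquad i=1,\dots,N,
\end{equation}
where $\bL$ and $\bM$ are the Lax and Orlov functions and $\alpha$ is arbitrary (their $r$ is $N-1$). They integrated the action on solutions for $N=3$, recovering the symmetries of Dunajski, Mason and Tod \cite{DMT}. For general $N$ they integrated the action on twistor data. The transformed Gelfand--Dikii solutions must then be found from new twistor equations, which they solved with computer aid in two examples.

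Related symmetries are known for Whitham hierarchies \cite{MMM} and for the self-dual conformal structure equations \cite{Bog}. Orlov and Winternitz \cite{OW} obtained infinitesimal point symmetries of all the dispersive KP equations in the variables $t_1,t_2,t_N$. The symmetry algebra and invariant solutions of the dKP equation itself were studied in \cite{Sh,Nd}. More recently, the complete point and contact pseudogroups of the KP equation were found in \cite{CK}; see \cite{VBP} for the symmetry analysis of the Nyzhnyk models. These classifications concern equations in three independent variables. We know of none for the finite transformations of the truncated dKP hierarchies.

Our aim is to determine these transformations and their Gelfand--Dikii orbits for every $N\ge 3$. We obtain
\begin{description}
\item[1)] a closed formula for the finite action of all the generators \eqref{gen} on an arbitrary solution (Theorem 1);
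\item[2)] a proof that, apart from $F_0$ and a scaling, there are no further transformations of any finite order (Theorem 2);
\item[3)] an intrinsic characterization of the orbits of Gelfand--Dikii solutions (Theorem 3);
\item[4)] the sharp bound for the number of additional symmetries of a solution not equivalent to the vacuum (Theorem 4).
\end{description}

Let $\bt=(t_1=x,t_2,\dots,t_N)$, $\partial_n=\partial/\partial t_n$ and $\{F,G\}=F_pG_x-F_xG_p$. Put
\[
\bL=p+\sum_{k\ge1}u_k\,p^{-k},\qquad \bB_n=(\bL^n)_{\ge0},
\]
where $(\cdot)_{\ge0}$ and $(\cdot)_{\le-1}$ are the polynomial and the negative parts in $p$. The polynomials $\bB_1,\dots,\bB_N$ involve only $\bu=(u_1,\dots,u_{N-1})$, and $\bB_N$ determines $\bu$. The \emph{truncated hierarchy} is the system
\begin{equation}\label{zc}
\partial_n\bB_m-\partial_m\bB_n+\{\bB_m,\bB_n\}=0,\qquad 2\le n<m\le N,
\end{equation}
for $\bu(\bt)$. For $N=3$ it is a first-order form of the dKP equation $(u_t-3uu_x)_x=\frac34u_{yy}$, with $u=u_1$, $y=t_2$, $t=t_3$. All functions are holomorphic and local, and all Laurent series at infinity are formal. We write $\bB_n'=\partial\bB_n/\partial p$.

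Section 2 constructs the symmetry group and proves that it is complete. Section 3 deals with orbits and stabilizers, and ends with examples.

\section{Symmetries of the truncated hierarchy}

\subsection{Twistorial structure}

Introduce the one-forms
\[
\Theta(p)=\sum_{n=1}^N\bB_n(p)\,\d t_n,\qquad \xi(p)=\sum_{n=1}^N\bB_n'(p)\,\d t_n .
\]
System \eqref{zc} is equivalent to the equation $\d\Theta\wedge\d\Theta=0$ on the space of $(p,\bt)$ \cite{TT}. Consider a series
\begin{equation}\label{S}
S(\lambda,\bt)=\sum_{n=1}^Nt_n\lambda^n-\sum_{k\ge1}\frac{v_k(\bt)}{k}\lambda^{-k}.
\end{equation}
Define $\lambda=\bL(p,\bt)$ by inverting $p=\partial_xS$, and set $\bM=S_\lambda$. Suppose that every $\partial_nS$ is a polynomial in $p$. Since $\partial_nS=\lambda^n+O(\lambda^{-1})$, this means that
\begin{equation}\label{HJ}
\partial_nS=\bB_n(\partial_xS),\qquad 1\le n\le N .
\end{equation}
Then $\d\Theta=\d\bL\wedge\d\bM$, so $\bu$ solves \eqref{zc}. We call $S$ an \emph{$S$-function} of $\bu$.

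\begin{lem}
Every solution of \eqref{zc} has an $S$-function.
\end{lem}

\begin{proof}
Use $E=\bB_N(p)$ in place of $p$. For $n<N$ we have $\bB_n=H_n(E,\bt)$ with $H_n=E^{n/N}+O(E^{-1/N})$. Equations \eqref{HJ} become $\partial_nS=H_n(\partial_NS,\bt)$, and $\d\Theta\wedge\d\Theta=0$ gives
\[
\partial_nH_m-\partial_mH_n+H_{m,E}\,\partial_NH_n-H_{n,E}\,\partial_NH_m=0 .
\]
Hence, for any series \eqref{S}, the errors $\varepsilon_n=H_n(\partial_NS,\bt)-\partial_nS$ are $O(\lambda^{-1})$ and satisfy
\[
\partial_n\varepsilon_m-\partial_m\varepsilon_n=H_{n,E}\,\partial_N\varepsilon_m-H_{m,E}\,\partial_N\varepsilon_n,\qquad H_{n,E}=O(\lambda^{-1}).
\]
If all the errors are $O(\lambda^{-k})$, their coefficients of $\lambda^{-k}$ therefore form a closed one-form in $t_1,\dots,t_{N-1}$. Let $w$ be a primitive on a fixed polydisc. Adding $w\lambda^{-k}$ to $S$ makes the errors $O(\lambda^{-k-1})$, and the lemma follows by induction.
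\end{proof}

The argument of $\alpha$ in \eqref{gen} is
\begin{equation}\label{R}
R(\lambda,\bt):=\frac{S_\lambda}{N\lambda^{N-1}}=t_N+\sum_{l=1}^{N-1}\frac lN\,t_l\lambda^{l-N}+O(\lambda^{-N-1}).
\end{equation}
An $S$-function is thus a family of formal curves $\rho=R(\lambda,\bt)$ in a plane with two-form $\d\lambda^N\wedge\d\rho$. The times are the first $N$ coefficients of the curve.

\subsection{Symmetry transformations}

Let $\bG_N$ consist of the formal changes of variables
\[
\tl=A(\rho)\lambda+O(1),\qquad \tilde\rho=j(\rho)+O(\lambda^{-1}),\qquad Aj'\ne0,
\]
for which $\tilde\rho\,\d\tl^N-\rho\,\d\lambda^N$ is the differential of a Laurent series. This class is closed under composition and inversion, wherever these are defined. Adding $\rho\lambda^N$ to that Laurent series gives a generating function of the type used in \cite{GMM,MM}:
\begin{equation}\label{J}
J(\tl,\rho)=\sum_{n\le N}j_n(\rho)\tl^n,\qquad \lambda^N=J_\rho,\qquad N\tl^{N-1}\tilde\rho=J_{\tl}.
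\end{equation}
Here $j_N=j$ and $A^Nj'=1$. Conversely, any $J$ with $j_N'\ne0$ and any choice of the root $A$ define an element of $\bG_N$.

We let $J$ act on $S$ by a Legendre transformation, and we move the times as well. A transformation of this kind underlies the $p$--$q$ duality of two-dimensional gravity \cite{KM,LS}. Define
\begin{equation}\label{hatS}
\hat S(\tl,\bt)=S(\lambda,\bt)-\rho\lambda^N+J(\tl,\rho),
\end{equation}
evaluated at the point $\rho=R(\lambda,\bt)$, $\lambda^N=J_\rho(\tl,\rho)$, where the right-hand side is stationary in $\lambda$ and $\rho$. Iteration determines this point uniquely as $\rho=t_N+O(\tl^{-1})$, $\lambda=\tl/a+O(1)$, with $a=A(t_N)$. By stationarity,
\begin{equation}\label{env}
\partial_n\hat S=\bB_n(p),\qquad \hat S_{\tl}=N\tl^{N-1}\tilde\rho .
\end{equation}

To compute $\hat S$, write $S=t_N\lambda^N+W(\lambda^N)$ and replace $W$ by $\epsilon W$. Then $\rho=t_N+\epsilon W'(J_\rho)$ and $\partial_\epsilon\hat S=W(J_\rho)$, while $\hat S=J(\tl,t_N)$ at $\epsilon=0$. Lagrange's expansion of $W(J_\rho)$ in powers of $\epsilon$, integrated from $0$ to $1$, gives
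\begin{equation}\label{lag}
\hat S=\Big[J+W(J_\rho)+\sum_{k\ge2}\frac1{k!}\,\partial_\rho^{\,k-2}\big(J_{\rho\rho}\,W'(J_\rho)^k\big)\Big]_{\rho=t_N}.
\end{equation}
Since $W'(J_\rho)=O(\tl^{-1})$, the $k$-th term is $O(\tl^{N-k})$, and the $v_l$ enter only negative powers of $\tl$. Therefore
\begin{equation}\label{T}
\hat S=\sum_{n=0}^NT_n(\bt)\tl^n+O(\tl^{-1}),
\end{equation}
where the $T_n$ do not depend on the solution. They are polynomials in $t_1,\dots,t_{N-1}$, and $T_n-j_n(t_N)$ involves only $j_{n+1},\dots,j_N$.

By \eqref{env}, $\partial_iT_n$ vanishes for $i<n$ and equals $a^{-n}$ for $i=n$. So we may take $\tilde t_n=T_n(\bt)$, $1\le n\le N$, as new times. The series $\tilde S=\hat S-T_0$ then has the form \eqref{S}. By \eqref{env} again, each $\partial\tilde S/\partial\tilde t_n$ is a linear combination of $1,\bB_1,\dots,\bB_N$. In particular $\tilde p=\partial\tilde S/\partial\tilde t_1$ is a polynomial of degree one in $p$. Hence all the $\partial\tilde S/\partial\tilde t_n$ are polynomials in $\tilde p$, and $\tilde S$ is an $S$-function. Moreover
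\begin{equation}\label{Th}
\tilde\Theta(\tilde p)=\Theta(p)-\d T_0 .
\end{equation}

The new Lax function is $\tilde\bL=\tl(\bL,R)$. If $\tl(\lambda,R)=a\lambda+b+e\lambda^{-1}+\cdots$, then
\begin{equation}\label{u}
\tilde p=ap+b,\qquad \tilde u_1=a^2u_1+ae .
\end{equation}
The $v_k$, the $u_k$ with $k\ge N$ and the $j_n$ with $n<0$ affect $\tilde\bL$ only at order $p^{-N}$ and below. Thus $\tilde\bu$ is a function of $\bt$ and $\bu$. By the second equation in \eqref{env}, the curves of $\tilde S$ are the images of the curves of $S$. As $R$ determines $S$, the construction respects composition.

Finally, let $F=\sum_{n\le N}\alpha_n(\rho)\lambda^n$. The Hamiltonian equations
\[
\dot\lambda=\frac{F_\rho}{N\lambda^{N-1}},\qquad \dot\rho=-\frac{F_\lambda}{N\lambda^{N-1}}
\]
are triangular in powers of $\lambda$. They define a local one-parameter subgroup of $\bG_N$ with $J=\rho\tl^N-sF+O(s^2)$. Hence $\hat S=S-sF(\lambda,R)+O(s^2)$. The polynomial part of $F(\bL,R)$ is a combination of $1,\bB_1,\dots,\bB_N$ and is absorbed by the $T_n$. At fixed times we are left with
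\begin{equation}\label{inf}
\partial_sS=-F_{\le-1},\qquad\text{so that}\qquad \partial_s\bL=\{\bL,F_{\le-1}\}.
\end{equation}
This is the additional symmetry of \cite{TT,MM}. We have proved

\begin{teh}
The pseudogroup $\bG_N$ acts on the truncated hierarchy by point symmetries. The element with generating function $J$ acts by $\tilde t_n=T_n(\bt)$ and $\tilde\bL=\tl(\bL,R)$, where the $T_n$ are given by \eqref{lag}--\eqref{T} and $\tilde p$, $\tilde u_1$ by \eqref{u}. The action on $\bu$ depends only on $j_0,\dots,j_N$ and the root $A$. It contains the one-parameter groups of all the generators \eqref{gen}.
\end{teh}

\subsection{Completeness of the group}

System \eqref{zc} is also invariant under the homotheties $\tilde\bt=c\bt$, $\tilde\bu=\bu$. We now show that it has no other transformations, within a class much wider than that of contact transformations.

A \emph{differential function} is a holomorphic function of $\bt$ and of finitely many of the $\partial_x^jv_k$, $j\ge0$. The germs of such functions at a given point form an integral domain $\mathcal A$, with field of fractions $\mathcal K$. The $u_k$ and the $\partial_xv_k$ are related by an invertible triangular polynomial map, and \eqref{HJ} defines commuting total derivatives $D_n$ on $\mathcal A$. So $\mathcal A$ contains every derivative of every coefficient of $\bL$ and $\bM$.

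The coordinates $\partial_x^jv_k$ are unconstrained. Indeed, any finite set of their values is attained by a solution with $\bL^m$ polynomial and $m$ large. In that reduction the Cauchy data $u_1,\dots,u_{m-1}$ are arbitrary functions of $x$, and the values of the $v_k$ at one point are integration constants.

A \emph{substitution} is a map
\[
\tilde t_n=T_n,\quad \tilde u_k=U_k\quad(k<N),\qquad T_n,U_k\in\mathcal A,\quad \det(D_iT_n)\ne0,
\]
that takes every $S$-function to a solution of \eqref{zc}. By the previous paragraph, the transformed equations \eqref{zc} are then identities in $\mathcal A$. We do not assume invertibility. The substitution is \emph{constant} if $U_k=u_k^0(\bT)$ for a fixed solution $\bu^0$.

\medskip\noindent{\bf Symbols}\medskip

Let $\delta$ be the differential in the variables $\partial_x^jv_k$. It commutes with the $D_n$. Take $\delta S$ at fixed $\lambda$ and expand it as $\delta S=-\sum_{k\ge1}\theta_kp^{-k}$. The $D_x^j\theta_k$ are a basis of the one-forms over $\mathcal K$. We say that $\theta=\sum c_{jk}D_x^j\theta_k$ has order $\le l$ if $c_{jk}=0$ for $j>l$. Its symbol is then
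\[
\sigma_l(\theta)=\sum_kc_{lk}\zeta^{k-1}\in\mathcal K[\zeta],
\]
and it vanishes exactly when the order is less than $l$. For instance, $\sigma_0(\delta S)=-1/(p-\zeta)$.

From \eqref{HJ} we get $D_n\delta S=\delta\bB_n+\bB_n'D_x\delta S$. Separating negative and non-negative powers of $p$ gives
\begin{equation}\label{symb}
\sigma_{l+1}(D_n\theta)=\bB_n'(\zeta)\,\sigma_l(\theta),\qquad
\sigma_1(\delta\bB_n(p))=\frac{\bB_n'(p)-\bB_n'(\zeta)}{p-\zeta}.
\end{equation}
The first formula identifies $\xi(\zeta)$ as the characteristic rational normal curve of the hierarchy \cite{FK}. The second is a form of the L\"owner equation of \cite{GT}. Note that $D_xf=0$ implies $\delta f=0$.

Fix a non-constant substitution. Below, $\d=\sum\d t_i\,D_i$ on differential functions.

\medskip\noindent{\bf 1. The characteristic curve is preserved}\medskip

Let $\tilde D_n$ be the total derivative with respect to $\tilde t_n$. Let $\tilde\bB_n(q)$ be the polynomials built from the $U_k$, and put $\tilde\xi(q)=\sum\tilde\bB_n'(q)\,\d T_n$. The variation at fixed $\tilde\bt$,
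\[
\hat\delta f=\delta f-\sum_n(\tilde D_nf)\,\delta T_n,
\]
commutes with the $\tilde D_n$. If all the $\hat\delta U_i$ vanished, the $U_i$ would be functions of $\bT$ and the substitution would be constant. Let $k$ be their highest order, and set
\[
\beta_n=\sigma_k(\hat\delta\tilde\bB_n(q)),\qquad w=\sigma_k(\hat\delta U_1).
\]
Then $\beta_2=2w$ and $\beta_N\neq0$.

Define $\chi_n$ by $\xi(\zeta)=\sum\chi_n(\zeta)\,\d T_n$. The $\chi_n$ are a basis over $\mathcal K$ of the polynomials of degree less than $N$, and $\sigma_{l+1}(\tilde D_n\theta)=\chi_n\sigma_l(\theta)$. Apply $\hat\delta$ to the transformed equation \eqref{zc} with indices $(2,n)$ and take $\sigma_{k+1}$:
\[
(\chi_2-2q\chi_1)\,\beta_n=2w\,\big(\chi_n-\chi_1\tilde\bB_n'(q)\big).
\]
It follows that $w\ne0$. Put $\phi(\zeta)=\chi_2/(2\chi_1)$. Setting $q=\phi$ gives $\chi_n=\chi_1\tilde\bB_n'(\phi)$, and so
\begin{equation}\label{curve}
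\xi(\zeta)=\chi_1(\zeta)\,\tilde\xi(\phi(\zeta)),\qquad
\beta_n=w(\zeta)\,\frac{\tilde\bB_n'(q)-\tilde\bB_n'(\phi(\zeta))}{q-\phi(\zeta)} .
\end{equation}

In particular, $\chi_1,\chi_1\phi,\dots,\chi_1\phi^{N-1}$ is a basis of the polynomials of degree less than $N$. Thus $\phi$ is non-constant, and $\chi_1$ is divisible by the $(N-1)$-th power of the denominator of $\phi$. Counting degrees shows that $\phi$ is a M\"obius map over $\mathcal K$. Write $\gamma\zeta+\gamma_0$ for its denominator and $\Delta$ for its determinant. The same count shows that $\chi_1$ is a multiple of $(\gamma\zeta+\gamma_0)^{N-1}$ by an element of $\mathcal K$.

\medskip\noindent{\bf 2. The new times do not depend on the solution}\medskip

Since $N\ge3$, there is a vector $V\in\mathcal K[p]^N$ with $\langle V,\xi(\zeta)\rangle=(\zeta-p)^2$. It annihilates $\xi(p)$ and $\xi'(p)$, and hence $\tilde\xi$ and $\tilde\xi'$ at $q=\phi(p)$. Apply $\delta$ to $\xi(p)=\chi_1(p)\tilde\xi(\phi(p))$ and pair with $V$. The variations of $\chi_1$ and $\phi$ drop out, leaving
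\begin{equation}\label{pair}
\langle V,\delta\xi(p)\rangle=\chi_1(p)\,\langle V,\delta\tilde\xi(q)\rangle\big|_{q=\phi(p)},
\end{equation}
where
\[
\delta\tilde\xi(q)=\sum_n\hat\delta\tilde\bB_n'(q)\,\d T_n+\sum_{n,i}\tilde D_i\tilde\bB_n'(q)\,\delta T_i\,\d T_n+\sum_n\tilde\bB_n'(q)\,\d\,\delta T_n .
\]

Let $l$ be the highest order of the $\delta T_n$, with $l=-\infty$ if they all vanish. Put
\[
h=\max(1,k,l+1),\qquad w_h=\sigma_h(\hat\delta U_1),\qquad \tau_n=\sigma_{h-1}(\delta T_n).
\]
Thus $w_h=w\neq0$ if $k=h$, and $w_h=0$ otherwise. We take $\sigma_h$ of \eqref{pair}. By \eqref{symb}, the left side has order one, with symbol $\langle V,\xi(\zeta)\rangle/(p-\zeta)^2=1$. By \eqref{curve}, the first sum on the right contributes
\[
w_h(\zeta)\,\frac{\chi_1(p)}{\chi_1(\zeta)}\,\frac{(p-\zeta)^2}{(\phi(p)-\phi(\zeta))^2}.
\]
The second sum has order less than $h$, and the third is evaluated by \eqref{symb}. We obtain
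\begin{equation}\label{key}
\frac{w_h(\zeta)\,(\gamma p+\gamma_0)^{N+1}}{\Delta^2(\gamma\zeta+\gamma_0)^{N-3}}+(p-\zeta)^2\sum_n\chi_n(p)\,\tau_n(\zeta)=
\begin{cases}1,&h=1,\\0,&h>1.\end{cases}
\end{equation}

Suppose that $h>1$. Setting $p=\zeta$ gives $w_h=0$, and then all the $\tau_n$ vanish, because the $\chi_n$ are independent. This contradicts the definition of $h$.

So $h=1$, and $p=\zeta$ now gives $w_h\ne0$. The $p$-derivative of \eqref{key} at $p=\zeta$ forces $\gamma=0$. The first term is then independent of $p$ and equal to $1$, so all the $\tau_n$ vanish. As $l\le0$, we conclude that $\delta T_n=0$. Hence $\bT=\bT(\bt)$ and
\begin{equation}\label{aff}
\tilde\xi(ap+b)=\kappa\,\xi(p),\qquad a,b,\kappa\in\mathcal K .
\end{equation}

Comparing degrees in the $\d t_i$ component of \eqref{aff} gives $\partial_iT_n=0$ for $i<n$ and $a^{n-1}\partial_nT_n=\kappa$. The coefficient of $p^{N-2}\d t_N$ gives $Nb\,\partial_NT_N=-\partial_NT_{N-1}$. Therefore $a,b,\kappa$ are holomorphic functions of $\bt$, and $a\kappa$ does not vanish.

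\medskip\noindent{\bf 3. The two-form is preserved up to a constant}\medskip

Integrating \eqref{aff} in $p$ gives
\begin{equation}\label{ceta}
\tilde\Theta(ap+b)=c\,\Theta(p)+\eta,\qquad c=a\kappa,
\end{equation}
with $\eta$ independent of $p$. Both $\d\Theta$ and $\d\tilde\Theta$ have square zero. The terms containing $\d p$ in $\d\tilde\Theta\wedge\d\tilde\Theta=0$ therefore give
\begin{equation}\label{wedge}
\xi(p)\wedge\big(\d c\wedge\Theta(p)+\d\eta\big)=0 .
\end{equation}
Write $\Theta=\sum_{n=0}^Np^n\vartheta_n$. The forms $\vartheta_1,\dots,\vartheta_N$ are a coframe with $\vartheta_N=\d t_N$, and
\[
\xi\wedge\Theta=\sum_{n>m\ge0}(n-m)\,p^{n+m-1}\vartheta_n\wedge\vartheta_m .
\]
The term $\xi\wedge\d\eta$ has degree less than $N$ in $p$. So the powers $p^{2N-2}$ and $p^{2N-3}$ in \eqref{wedge} give
\[
\d c\wedge\vartheta_N\wedge\vartheta_{N-1}=\d c\wedge\vartheta_N\wedge\vartheta_{N-2}=0,
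\]
that is, $c=c(t_N)$.

If $N\ge4$, the power $p^{2N-4}$ gives $c'\,\vartheta_N\wedge\vartheta_{N-1}\wedge\vartheta_{N-2}=0$, so $c'=0$. If $N=3$, we have $\xi\wedge\d t\wedge\Theta=(p^2-2u_1)\,\d x\wedge\d y\wedge\d t$, and \eqref{wedge} yields
\[
\d\eta=c'\big(3u_1\,\d y\wedge\d t-\tfrac13\,\d x\wedge\d y\big).
\]
This form is closed, so $9c'\,\partial_xu_1=c''$. Since $\partial_xu_1$ is a free coordinate, $c'=0$ in this case too.

Equation \eqref{wedge} now says that $\vartheta_n\wedge\d\eta=0$ for $1\le n\le N$. As $N\ge3$, it follows that $\d\eta=0$.

\medskip\noindent{\bf 4. Normalization}\medskip

After composing with a homothety we have $c=1$, and hence $a^N\partial_NT_N=1$. Let $\ell$ be the line through the base point parallel to the $t_N$-axis. Take $j_N=T_N$ and $A=a$. By the remark following \eqref{T}, we can choose $j_{N-1},\dots,j_1$ successively so that the resulting $g\in\bG_N$ changes the times by $\bT$ along $\ell$. Compose the substitution with $g^{-1}$. In view of \eqref{Th}, we may now assume that
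\[
\tilde\Theta(p+b)=\Theta(p)+\eta,\qquad \d\eta=0,\qquad T_N=t_N,\qquad \bT=\bt\ \text{ on }\ell .
\]

The coefficient of $p^{N-1}$ reads $\d(T_{N-1}-t_{N-1})=-Nb\,\d t_N$. So $T_{N-1}-t_{N-1}$ depends only on $t_N$, and it vanishes on $\ell$. Hence $T_{N-1}=t_{N-1}$ and $b=0$.

Let $2\le i\le N-1$. Suppose that $T_n=t_n$ for $n>N-i$ and $U_k=u_k$ for $k<i-1$. The coefficient of $p^{N-i}$ reads
\[
\d(T_{N-i}-t_{N-i})=N(u_{i-1}-U_{i-1})\,\d t_N ,
\]
and the same argument gives $T_{N-i}=t_{N-i}$ and $U_{i-1}=u_{i-1}$.

Finally, the coefficient of $p^0$ gives $\eta=N(U_{N-1}-u_{N-1})\,\d t_N$. Since $\eta$ is closed, $U_{N-1}-u_{N-1}=\psi(t_N)$ for some function $\psi$. This is the action of $J=\rho\tl^N+j_0(\rho)$ with $j_0'=-N\psi$. We arrive at

\begin{teh}
Let $N\ge3$. Every non-constant substitution of the truncated hierarchy into itself is the composition of a transformation of Theorem 1 with a homothety. In particular, it is an invertible point transformation of $(\bt,\bu)$.
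\end{teh}

The list of generators in \cite{MM} was obtained by avoiding higher flows within a given family of series. Theorem 2 shows that, once $F_0=\alpha(R)$ and the homotheties are added, the list accounts for all finite-order transformations, up to the discrete choice of the root $A$.

\section{Solutions of the truncated hierarchy}

\subsection{Polynomial first integrals}

Fix a solution $\bu$ and an $S$-function of it. Let $\nabla_n=\partial_n-\{\bB_n,\cdot\}$. In the variables $(\lambda,\bt)$ this operator is $\partial_n-\bB_n'\partial_x$. A Laurent series $K(p,\bt)$ is a \emph{first integral} if $\nabla_nK=0$ for all $n\le N$. This notion depends only on $\bu$. First integrals form a Poisson algebra, which contains $\bL$ and $R$ by \eqref{HJ}.

\begin{lem}
The first integrals of degree at most $m$ are the series $K=\sum_{k\le m}\alpha_k(R)\bL^k$. If $K=\alpha p^m+\cdots$ and $K_1=\beta p^n+\cdots$ are first integrals, then $\alpha$ and $\beta$ depend only on $t_N$, and
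\begin{equation}\label{br}
\{K,K_1\}=\tfrac1N(m\alpha\beta'-n\alpha'\beta)\,p^{m+n-N}+O(p^{m+n-N-1}).
\end{equation}
\end{lem}

\begin{proof}
Work in the variables $(\lambda,\bt)$. We have $K_x=\partial_NK/\bB_N'=O(\lambda^{m-N+1})$, so $\partial_iK=O(\lambda^{m+i-N})$. Thus $\alpha$ depends only on $t_N$. Subtract $\alpha(R)\bL^m$ and repeat. Formula \eqref{br} follows from $\{K,K_1\}=\bL_p(K_\lambda K_{1,x}-K_xK_{1,\lambda})$ and $K_x=\frac1N\alpha'\lambda^{m-N+1}+\cdots$.
\end{proof}

Let $\bI_m$ be the space of first integrals that are polynomials in $p$ of degree at most $m$. Then $\bI_0=\C$. Consider the generators $F=\sum_{n=0}^N\alpha_n(R)\bL^n$ modulo constants, and let $\mathfrak s(\bu)$ be the space of those that leave $\bu$ invariant. Differentiating \eqref{HJ} along \eqref{inf} gives
\[
\partial_s\bB_n=-\nabla_nF_{\le-1}=\nabla_nF_{\ge0}.
\]
So $F$ fixes $\bu$ exactly when $F_{\ge0}\in\bI_N$. By Lemma 2, every element of $\bI_N$ is $F_{\ge0}$ for exactly one $F$. Hence
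\begin{equation}\label{stab}
\mathfrak s(\bu)\simeq\bI_N/\C .
\end{equation}

\subsection{The orbits of Gelfand--Dikii solutions}

We call $\bu$ a \emph{Gelfand--Dikii solution of order $m$} if $\bL^m$ is a polynomial in $p$ for some $S$-function of $\bu$. For $m=1$ this is the vacuum $\bu=0$. Since $\bL^m$ is a first integral, these solutions have polynomial first integrals; see \cite{BM} for this connection in the Benney chain. The following argument gives a converse.

Let $K$ be a polynomial first integral of degree $m\ge1$ whose leading coefficient does not vanish at the base point. By Lemma 2, $K=P(\bL,R)$ with $P=\sum_{k\le m}\alpha_k(\rho)\lambda^k$. Solve $\tl^m=P(\lambda,\rho)$ for $\lambda=\Lambda(\tl,\rho)$, and put
\[
J(\tl,\rho)=\int\Lambda(\tl,\rho)^N\,\d\rho .
\]
This has the form \eqref{J}, with $j_N'=\alpha_m^{-N/m}\ne0$. The transformed solution satisfies $\tilde\bL^m=K$, which is a polynomial in $\tilde p=ap+b$. It is therefore a Gelfand--Dikii solution.

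Conversely, every element of $\bG_N$ maps series of the form given in Lemma 2 to series of the same form, and changes $p$ affinely. So it preserves polynomial first integrals, their degrees and the non-vanishing of their leading coefficients. Together with \eqref{stab}, this proves

\begin{teh}
Let $\bu$ be a solution near $\bt^0$ and let $m\ge1$. The following conditions are equivalent.

\noindent 1) $\bu$ is in the $\bG_N$-orbit of a Gelfand--Dikii solution of order $m$.

\noindent 2) $\bu$ has a polynomial first integral of degree $m$ whose leading coefficient is non-zero at $\bt^0$.

\noindent For $m\le N$ they are also equivalent to the following one.

\noindent 3) $\bu$ is invariant under a generator $\sum_{n=0}^m\alpha_n(R)\bL^n$ with $\alpha_m(t_N^0)\ne0$.
\end{teh}

Theorem 1 makes these orbits explicit. Take one of the hodograph solutions $\tilde\bu$ of \cite{KG,MM}, specified by constants $c_n$, and pull it back by any $J$. The result is
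\begin{equation}\label{hod}
u_1=\frac{\tilde u_1}{a^2}-\frac ea,\qquad \sum_{n\ge1}\big(T_n(\bt)+c_n\big)\,\tilde\bB_n'(\tilde p_i)=0,\quad i=1,\dots,m-1 .
\end{equation}
Here the $\tilde p_i$ are the critical points of the polynomial $\tilde\bL^m$, and $T_n=0$ for $n>N$. No relation between $m$ and $N$ is needed, and there are always $m-1$ implicit equations. The scheme of \cite{MM} is worked out for $F_N$ with $N\ge m$, and it needs further equations when $N>m+1$.

\subsection{The number of symmetries of a solution}

We next determine the two largest values of $\dim\mathfrak s(\bu)$. This is an analogue of the gap problem for geometric structures \cite{KT}.

Let $\bu$ be a solution on a connected domain with $\mathfrak s(\bu)\ne0$. Let $d\le N$ be the least positive degree of a polynomial first integral defined on some open subset. Restrict to a polydisc on which such an integral $Z$ has a non-vanishing leading coefficient. Restriction is injective on $\bI_N$, and $\bI_{d-1}=\C$ on the polydisc.

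\begin{lem}
A polynomial first integral $K$ with $\{Z,K\}=0$ lies in $\C[Z]$.
\end{lem}

\begin{proof}
Put $z=Z^{1/d}$. By \eqref{br}, the leading term of $K$ is a constant multiple of the leading term of a power of $z$. Subtracting and repeating, we get $K=f(z)$, where $f$ is a Laurent series with constant coefficients.

We use the polynomial form of L\"uroth's theorem \cite[Ch.~1]{Sch}: a subfield of $\C(p)$ that contains $\C$ and a non-constant polynomial is generated by a polynomial. At one fixed point $\bt^0$ it gives a polynomial $Y_0=\Gamma(Z,K)$, with $\Gamma$ rational, such that $Z=\Pi_1(Y_0)$ and $K=\Pi_2(Y_0)$. The $\Pi_i$ are polynomials because $Y_0$, $Z$ and $K$ are.

These relations are identities between Laurent series in $z$ with constant coefficients. Hence they hold at every $\bt$ for the first integral $Y=\Gamma(z^d,f(z))=\Gamma(Z,K)$. This integral is rational in $p$, and $\Pi_1(Y)=Z$ excludes finite poles. So $Y$ is a polynomial first integral of degree $d/\deg\Pi_1$. By the minimality of $d$, $\Pi_1$ is linear, and $K\in\C[Z]$.
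\end{proof}

By \eqref{br}, the operator $\{Z,\cdot\}$ maps $\bI_N$ into $\bI_d$. By Lemma 3 its kernel has dimension $\lfloor N/d\rfloor+1$. Thus
\begin{equation}\label{count}
\dim\mathfrak s(\bu)\le\lfloor N/d\rfloor+\dim\bI_d .
\end{equation}
Three cases arise.

\medskip\noindent{\bf 1. $d<N$ and $2d\ne N$.}
For $K\in\bI_d$, the bracket $\{Z,K\}$ has degree at most $2d-N<d$, so it is constant. As $2d-N\ne0$, the coefficient displayed in \eqref{br} vanishes. The coefficients of $p^d$ in $K$ and $Z$ are therefore proportional, and $K\in\C Z+\C$. Hence $\dim\bI_d=2$ and $\dim\mathfrak s(\bu)\le\lfloor N/d\rfloor+2$.

\medskip\noindent{\bf 2. $2d=N$.}
Now $\{Z,\cdot\}$ maps $\bI_d$ into $\C$, with kernel $\C Z+\C$. Hence $\dim\bI_d\le3$ and $\dim\mathfrak s(\bu)\le5$.

\medskip\noindent{\bf 3. $d=N$.}
We first check that $\bI_N$ is finite-dimensional. Suppose that $K\in\bI_N$ and that $\partial_x^iK$ vanishes at $\bt^0$, identically in $p$, for all $i<k$, where $k\ge2$. Repeated use of $\partial_nK=\{\bB_n,K\}$ shows that, at $\bt^0$, all $\bt$-derivatives of $K$ of order less than $k$ vanish and $\partial_N^kK=(\bB_N')^k\partial_x^kK$. The left side has degree at most $N<k(N-1)$, so $\partial_x^kK=0$ at $\bt^0$. By induction, $K$ is determined by the polynomials $K$ and $K_x$ at $\bt^0$.

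By \eqref{br}, the leading coefficient embeds $\bI_N/\C$ in the Lie algebra of holomorphic vector fields on a disc. By Lie's theorem \cite[Ch.~2]{Ol}, a finite-dimensional subalgebra of the latter has dimension at most three. So $\dim\mathfrak s(\bu)\le3$.

\medskip
If $d=1$, Theorem 3 shows that $\bu$ is locally equivalent to the vacuum, and the first case gives the bound $N+2$. The vacuum attains it, with the integrals $p,\dots,p^N$, $\bM$ and $p\bM$, where $\bM=\sum nt_np^{n-1}$. If $d\ge2$, the three cases give the bound stated below. Its sharpness is shown in Examples 2 and 3.

\begin{teh}
Every solution on a connected domain satisfies $\dim\mathfrak s(\bu)\le N+2$, with equality for the vacuum. If $\bu$ is nowhere locally $\bG_N$-equivalent to the vacuum, then
\[
\dim\mathfrak s(\bu)\le\begin{cases}\lfloor N/2\rfloor+2,&N\ne4,\\ 5,&N=4,\end{cases}
\]
and this bound is attained for every $N\ge3$.
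\end{teh}

\subsection{Examples}

\noindent{\bf 1.} The flows of $F_N$ have generating functions $J=j(\rho)\tl^N$. For these, \eqref{lag} sums to
\[
T_N=j(t_N),\qquad T_n=\frac Nn\,[\lambda^{n-N}]\int_{t_N}^{R(\lambda,\bt)}j'(\rho)^{n/N}\d\rho,\quad 1\le n<N,
\]
where $[\lambda^k]$ extracts a coefficient. Here $\tl=j'(\rho)^{-1/N}\lambda$. By \eqref{u}, every solution $\tilde\bu$ gives a solution with
\begin{align*}
u_1={}&(j')^{2/N}\,\tilde u_1(\bT)+\frac{N-2}{N^2}\,\frac{j''}{j'}\,t_{N-2}\\
&+\frac{(N-1)^2}{2N^3}\Big(\frac{j'''}{j'}-\frac{N+1}{N}\Big(\frac{j''}{j'}\Big)^2\Big)t_{N-1}^2,
\end{align*}
where the derivatives of $j$ are taken at $t_N$.

For $N=3$ this is the time reparametrization of \cite{DMT,MM}. For $N=4$, with $g=(j')^{1/4}$, the new times are
\[
T_3=g^3t_3,\qquad T_2=g^2t_2+\tfrac98gg't_3^2,\qquad T_1=gx+\tfrac32g't_2t_3+\tfrac9{32}g''t_3^3 .
\]
The inhomogeneous terms of $u_1$ then have coefficients $\frac18$, $\frac9{128}$ and $-\frac{45}{512}$. They agree with those in the second computer-aided example of \cite{MM}.

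\medskip\noindent{\bf 2.} We first record a test for the vacuum orbit. By Lemma 2, a polynomial first integral of degree one has the form $\alpha(t_N)p+\beta(t_{N-1},t_N)$. Applying $\nabla_2$ gives $\partial_2\beta+2\alpha\,\partial_xu_1=0$. So on the vacuum orbit $\partial_xu_1=0$ if $N\ge4$, and $\partial_x^2u_1=0$ if $N=3$.

Let $N\ge4$ and $P=\bL^2=p^2+2u$. Near a point with $x=u=0$ and $t_3\ne0$, define $u(\bt)$ by the hodograph equation
\[
\sum_{n\le N}t_n\bB_n'(0)=x+3t_3u+\tfrac{15}2t_5u^2+\dots=0 .
\]
Then $S=\sum_{n\le N}t_n\bB_n$ is an $S$-function. Since $u_x\ne0$, the solution is nowhere equivalent to the vacuum. The first integral
\[
Q=\frac{\bM}{\bL}=\frac1p\sum_{n\le N}t_n\bB_n'(p)
\]
is a polynomial of degree $N-2$, and $\{P,Q\}=2$. Therefore $P,P^2,\dots,P^{\lfloor N/2\rfloor}$, $Q$ and $PQ$ are independent in $\bI_N/\C$. For $N=4$ we also have $Q^2$. The bound of Theorem 4 is thus attained for all $N\ge4$.

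\medskip\noindent{\bf 3.} Let $N=3$ and $r=x/y$. Then $u_1=-r^2/4$, $u_2=r^3/12$ solves \eqref{zc}, and $\partial_x^2u_1\ne0$. Direct differentiation shows that $\nabla_2$ and $\nabla_3$ annihilate
\[
P=\bB_3=(p+r)\Big(p-\frac r2\Big)^2\qquad\text{and}\qquad \omega=3t+\frac{2y}{p-r/2}.
\]
Hence $P$, $P\omega$ and $P\omega^2$ are polynomial first integrals of degree three. They are independent modulo constants, so the bound is attained for $N=3$ as well.

\end{document}
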